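\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cc}{\mathbf c}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{Positive Formulas for Exceptional Secant Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g$. There are two basic enumerative problems about $e$-secant $(e-f-1)$-planes of linear series $g^r_d$ on $C$: one may count the secant planes of a fixed series, or the pairs consisting of a series and a secant plane. We give a subtraction-free formula for the virtual number in both problems, for all numerical data with nonnegative Brill--Noether number $\rho$. For a fixed series, Macdonald's number is the number of fillings of a rectangle in which certain labels are forbidden. The rule remains valid in a range where $\rho<0$, and yields secant planes on arbitrary curves in that range. When the series varies, the number of pairs is the number of plays of a game with black and white stones on a line. Here $\rho$ is allowed to be arbitrarily large.
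\end{abstract}

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g$ and $\ell=(L,V)$ a $g^r_d$ on $C$. For integers $1\le f<e$ with $e-f\le r$, put
$$a=r+1-e+f,\qquad s=g-d+r,\qquad \rho=g-(r+1)s,\qquad \mu=e-af.$$
The effective divisors $D$ of degree $e$ with $\dim V(-D)\ge a$ form a determinantal subscheme $V_e^{e-f}(\ell)$ of the symmetric product $C_e$, of expected dimension $\mu$. When $\ell$ is very ample these are the divisors lying on an $(e-f-1)$-plane in $\mathbb P^r$. Thus one expects finitely many such planes if $\mu=0$, and finitely many pairs $(\ell,D)$ if $\rho+\mu=0$.

The first count goes back to Cayley and Castelnuovo, and was found in general by Macdonald \cite{Mac}; see \cite[Chapter VIII]{ACGH}. His formula is an alternating sum, from which it is hard to tell even whether the answer is nonzero. This contrasts with the number of $g^r_d$'s for $\rho=0$, which counts standard tableaux on a rectangle (see for example \cite{CDPR}). Existence and dimension theorems for secant planes were proved by Coppens and Martens \cite{CM} and by Farkas \cite{Far}. Cotterill \cite{Cot} studied the second count for $\rho=1$ and $\mu=-1$. Cotterill, He and Zhang \cite{CHZ} took up the problem of finding manifestly positive formulas, and obtained combinatorial formulas in special cases by means of inclusions of limit linear series. As far as we know, no positive formula has been given in general for either count.

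In this paper we give such formulas for both. First let $\ell$ be fixed. The \emph{content} of the box in row $i$ and column $j$ of a Young diagram is $j-i$.

\begin{thm}\label{intro fixed}
Assume $\mu=0$, $\rho\ge0$ and $s\ge1$. Then the virtual number of points of $V_e^{e-f}(\ell)$ is the number of fillings of the rectangle with $a$ rows and $f$ columns by distinct elements of $\{1,\dots,g\}$, increasing along rows and columns, such that for every $k$ the $k$-th smallest label $t_k$ and the content $c_k$ of its box satisfy
$$t_k-k+c_k\notin\{0,\ r+1,\ 2(r+1),\ \dots,\ (s-1)(r+1)\}.$$
\end{thm}

This is a special case of Theorem \ref{fixed}, which also treats $\mu>0$ and the easier case $s\le0$. The idea of the proof is to write the number as a coefficient of a power series in $a$ variables, and to remove the factors responsible for the signs one variable at a time, at moments depending on the shape filled so far. The forbidden values may be placed closer together than in Theorem \ref{intro fixed}, so the rule extends to some curves that are not Brill--Noether general. As a result we have:

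\begin{thm}\label{intro existence}
Assume $\mu\ge0$, $s\ge2$ and $g\ge af+a-f+(s-1)(a+f)$. Then $V_e^{e-f}(\ell)\ne\emptyset$ for every $g^r_d$ on every smooth curve of genus $g$.
\end{thm}

Note that the bound on $g$ grows like $(a+f)s$, whereas $\rho\ge0$ requires $g\ge(af+a-f)s$.

Next we let $\ell$ vary. The count is zero unless $s\ge1$, and in that case we prove:

\begin{thm}\label{intro varying}
Assume $\rho+\mu=0$ and $s\ge1$. Then the virtual number of pairs $(\ell,D)$ with $\ell\in G^r_d(C)$ and $D\in V_e^{e-f}(\ell)$ is the number of plays of length $g$ and cost $e$ of the game in Definition \ref{game}, with $a$ white stones and $s$ black stones.
\end{thm}

Theorem \ref{intro varying} will be restated and proved as Theorem \ref{varying}. The starting point is a closed formula for the number of pairs (Proposition \ref{pair formula}), with one variable for each section of $V(-D)$ and one for each section of the Serre dual of $\ell$. Its signs come from a Cauchy kernel, and we cancel one factor of this kernel each time a white stone passes a black stone.

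The two numbers above are virtual: each equals the length of the corresponding scheme whenever that scheme is finite. We do not address finiteness or reducedness here. Our cancellation arguments are variants of the reflection principle \cite{GV,GZ}, and the use of factors that differ from row to row is as for flagged Schur functions \cite{Wa}.

\subsection*{Notations}
We keep $a,s,\rho,\mu$ as above, and set $n=r+1=e+a-f$ and $\nu=af+a-f$. Thus $n=\nu+\mu$. We denote by $R$ the rectangle with $a$ rows and $f$ columns. For variables $y=(y_1,\dots,y_m)$ we write $\Delta(y)=\prod_{i<j}(y_i-y_j)$ and $\delta=(m-1,\dots,1,0)$, and we denote by $[y^\alpha]F$ the coefficient of $y^\alpha$ in $F$. The vector $(k,\dots,k)\in\mathbb Z^m$ is denoted by $(k^m)$.

\section{Preliminaries}
In this section we collect the standard facts that will be used later.

\subsection{Determinantal classes}\label{determinantal}
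For a power series $c_t=\sum c_it^i$ with $c_0=1$ and a partition $\lambda$ with at most $m$ parts, expansion of the Vandermonde determinant gives
\begin{equation}\label{JT}
\det(c_{\lambda_i-i+j})_{1\le i,j\le m}=[y^{\lambda+\delta}]\ \Delta(y)\prod_{i=1}^m c_{y_i}.
\end{equation}
The determinant is unchanged if $\lambda$ is replaced by its conjugate and $c_t$ by $1/c_{-t}$.

Let $E\to F$ be a map of vector bundles on a scheme. Let $\pi\colon \mathrm{Gr}(m,E)\to X$ be the Grassmann bundle, $S$ its tautological subbundle, and $k=\operatorname{rk}F-\operatorname{rk}E+m$. If $k\ge0$ then
\begin{equation}\label{push}
\pi_*\big(c_{\mathrm{top}}(S^\vee\otimes F)\,s_\lambda(S^\vee)\big)=\det\big(c_{k+\lambda_i-i+j}(F-E)\big)_{1\le i,j\le m},
\end{equation}
where $s_\lambda$ is the Schur polynomial in the Chern roots; see \cite{JLP} and \cite[Chapter 14]{Ful}. For $\lambda=\emptyset$ this is the Porteous class of the locus where the kernel has dimension at least $m$.

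\subsection{Symmetric products and Picard varieties}
We refer to \cite[Chapters VII and VIII]{ACGH} for the following. Fix $p_0\in C$. Let $x$ be the class of $p_0+C_{e-1}$ in $C_e$ and $\theta$ the pullback of the theta class. Then
\begin{equation}\label{poincare}
\int_{C_e}x^{e-j}\,\theta^j/j!=\binom gj.
\end{equation}
For $L$ of degree $d$, the bundle $L^{[e]}$ on $C_e$ with fibers $H^0(L|_D)$ has Chern polynomial
\begin{equation}\label{secant bundle}
c_t(L^{[e]})=(1-xt)^{e-d+g-1}\exp\big(t\theta/(1-xt)\big).
\end{equation}
Note that $e-d+g-1=s+f-a$. On $\Pic^d(C)$, the derived pushforward of the Poincar\'e bundle normalized at $p_0$ is represented by a map of vector bundles $E\to F$ with $c_t(F-E)=\exp(t\theta)$.

\section{The Case of a Fixed Linear Series}

In this section we assume $\mu\ge0$. The scheme $V_e^{e-f}(\ell)$ is the locus where $V\otimes\mathcal O\to L^{[e]}$ has kernel of dimension at least $a$. We put
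$$M=\int_{C_e}x^{\mu}\det\big(c_{f-i+j}(L^{[e]})\big)_{1\le i,j\le a}.$$
For $\mu=0$ this is Macdonald's number. In general $M\neq0$ implies $V_e^{e-f}(\ell)\ne\emptyset$.

\begin{lem}\label{fixed formula}
With $u=(u_1,\dots,u_a)$ we have
$$M=[u^{(f^a)+\delta}]\ \Delta(u)\,(1+u_1+\cdots+u_a)^g\prod_{i=1}^a(1+u_i)^{-s}.$$
\end{lem}

\begin{proof}
By \eqref{JT}, \eqref{poincare} and \eqref{secant bundle},
$$M=[w^{(f^a)+\delta}]\ \Delta(w)\Big(1+\sum_i\frac{w_i}{1-w_i}\Big)^g\prod_i(1-w_i)^{s+f-a}.$$
Substitute $w_i=u_i/(1+u_i)$. Change of variables in a residue gives
$$[w^m]F(w)=[u^m]\,(1+u)^{m-1}F\big(u/(1+u)\big),$$
and $\Delta(w)=\Delta(u)\prod(1+u_i)^{1-a}$. Hence $M$ is the constant term of
$$\prod_i(1+u_i^{-1})^{a-i}\cdot\Delta(u)\Big(1+\sum_i u_i\Big)^g\prod_iu_i^{-f}(1+u_i)^{-s}.$$
Everything after the first product is antisymmetric. The first product has the same antisymmetrization as $u^{-\delta}$, since the Vandermonde determinant is invariant under translation. So it may be replaced by $u^{-\delta}$.
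\end{proof}

\begin{sit}\label{walls}
Assume $s\ge1$. Let $B$ be a set of $s$ integers in the interval $[0,g-\nu]$. If $a\ge2$, assume that distinct elements of $B$ differ by at least $a+f$.
\end{sit}

\begin{defn}
Consider a filling of a Young diagram by distinct positive integers, increasing along rows and columns. Let $t_k$ be the $k$-th smallest label and $c_k$ the content of its box. The filling is \emph{$B$-admissible} if $t_k-k+c_k\notin B$ for all $k$.
\end{defn}

\begin{thm}\label{fixed}
$\mathrm{(1)}$ In Situation \ref{walls}, $M$ is the number of $B$-admissible fillings of $R$ with labels at most $g$.

$\mathrm{(2)}$ If $s\le0$, then $M$ is the number of fillings of $R$ by elements of $\{s+1,\dots,g\}$ which increase strictly along rows and weakly along columns, and in which no positive label is repeated.
\end{thm}

\begin{proof}
By Lemma \ref{fixed formula}, $M$ is the coefficient of the Schur polynomial $s_R(u)$ in $(1+\sum u_i)^g\prod(1+u_i)^{-s}$. Multiplication by $\prod(1+u_i)$ adds a vertical strip, and multiplication by $1+\sum u_i$ adds at most one box. This proves (2).

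For (1), given $\lambda\in\mathbb Z^a$ and $t\ge0$ we set $|\lambda|=\sum\lambda_i$ and
$$w_i(\lambda,t)=t-|\lambda|+\lambda_i-i,\qquad m_i(\lambda,t)=\#\{b\in B\mid b\le w_i(\lambda,t)\},$$
$$F_t(\lambda)=[u^{\lambda+\delta}]\ \Delta(u)\Big(1+\sum_iu_i\Big)^t\prod_i(1+u_i)^{-m_i(\lambda,t)}.$$
We claim that for a partition $\lambda\subseteq R$, the number $F_t(\lambda)$ counts the $B$-admissible fillings of $\lambda$ with labels at most $t$. This suffices: we have $w_i(R,g)\ge g-af+f-a=g-\nu$, so $m_i(R,g)=s$ for all $i$ and $F_g(R)=M$.

For $t=0$ all $w_i$ are negative. Hence $F_0(\lambda)=[u^{\lambda+\delta}]\Delta(u)$, which is $1$ for $\lambda=\emptyset$ and $0$ otherwise.

Let $t\ge1$, and let $I$ be the set of $i$ with $w_i(\lambda,t)\in B$. For $i<j$ we have $1\le w_i-w_j\le a+f-1$, so $I$ has at most one element. Therefore
\begin{equation}\label{split}
1+\sum_iu_i=\prod_{i\in I}(1+u_i)+\sum_{i\notin I}u_i.
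\end{equation}
Passing from $(\lambda,t)$ to $(\lambda,t-1)$ lowers every $w_j$ by one. So it lowers $m_i$ by one for $i\in I$ and preserves the other $m_j$. Let $\epsilon_i$ be the $i$-th unit vector. Passing to $(\lambda-\epsilon_i,t-1)$ lowers $w_i$ by one and preserves the other $w_j$, so for $i\notin I$ it preserves every $m_j$. Applying \eqref{split} to one factor in the definition of $F_t(\lambda)$ now gives
\begin{equation}\label{recursion}
F_t(\lambda)=F_{t-1}(\lambda)+\sum_{i\notin I}F_{t-1}(\lambda-\epsilon_i).
\end{equation}

Suppose $\lambda'=\lambda-\epsilon_i$ is not a partition. If $i=a$ then the last entry of $\lambda'+\delta$ is negative, and $F_{t-1}(\lambda')=0$. If $i<a$ then the entries $i$ and $i+1$ of $\lambda'+\delta$ agree. Hence $m_i(\lambda',t-1)=m_{i+1}(\lambda',t-1)$, the series defining $F_{t-1}(\lambda')$ is antisymmetric in $u_i,u_{i+1}$, and again $F_{t-1}(\lambda')=0$.

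Finally, if the label $t$ occurs in a filling of $\lambda$, at the end of row $i$, then it is the $|\lambda|$-th smallest label and its box has content $\lambda_i-i$. So it is allowed exactly when $i\notin I$. Thus the numbers of admissible fillings also satisfy \eqref{recursion}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro fixed}]
Take $B=\{0,\nu,\dots,(s-1)\nu\}$, where $\nu=r+1$ as $\mu=0$. The condition $\rho\ge0$ gives $(s-1)\nu\le g-\nu$, and $\nu-(a+f)=(a-2)f\ge0$ when $a\ge2$. Hence we are in Situation \ref{walls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro existence}]
Take $B=\{0,a+f,\dots,(s-1)(a+f)\}$. The hypothesis puts us in Situation \ref{walls} and implies $g\ge af+a$. Add $a$ to every label of a standard tableau on $R$. Then $t_k-k+c_k=a+c_k$ lies between $1$ and $a+f-1$, so the filling is $B$-admissible. Hence $M>0$.
\end{proof}

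\begin{ex}
Consider the quadrisecant lines of a space curve of degree $9$ and genus $8$. Here $a=f=s=2$ and $B=\{0,4\}$. A filling amounts to a standard tableau on $R$ together with the numbers $\xi_k=t_k-k$, which satisfy $0\le \xi_1\le\cdots\le \xi_4\le4$. The two standard tableaux have content sequences $(0,1,-1,0)$ and $(0,-1,1,0)$. In both cases admissibility forces $\xi_1\ge1$ and $\xi_4\le3$. In the first case the remaining conditions are $\xi_2\le2\le \xi_3$, which gives $9$ fillings. In the second they are $\xi_2=\xi_3=2$, which gives $4$. The total $13$ agrees with Cayley's formula
$$\tfrac1{12}(d-2)(d-3)^2(d-4)-\tfrac12g(d^2-7d+13-g)=105-92.$$
\end{ex}

\section{The Case of a Varying Linear Series}

In this section we assume $\rho+\mu=0$. We first define and compute the virtual number of pairs. We then describe the game, and prove that it gives the same number.

\subsection{A closed formula}
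Let $Z$ be the scheme of triples $(D,W,V)$, where $D\in C_e$, $(L,V)$ is a $g^r_d$, and $W\subseteq V(-D)$ has dimension $a$. We construct it in two steps.

Let $E\to F$ represent the pushforward of the normalized Poincar\'e bundle $\mathcal M$ of degree $d-e$. Then $G^{a-1}_{d-e}(C)$ is the zero scheme of $\mathcal W\to F$ on $\mathrm{Gr}(a,E)$, where $\mathcal W$ is the tautological subbundle. Put $Y=G^{a-1}_{d-e}(C)\times C_e$, and let $\mathcal D$ be the universal divisor. Under the addition map $Y\to\Pic^d(C)$ the normalized Poincar\'e bundle pulls back to $\mathcal M(\mathcal D)\otimes\mathcal O(-x)$. Let $E'\to F'$ be the pullback to $Y$ of the corresponding map of bundles. Then $\mathcal W'=\mathcal W\otimes\mathcal O(-x)$ is a subbundle of $E'$ which maps to zero in $F'$. The scheme $Z$ is the zero scheme of $\mathcal U\to F'$ on $\mathrm{Gr}(n-a,E'/\mathcal W')$, where $\mathcal U$ is the tautological subbundle.

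The two localized top Chern classes define a zero cycle class on $Z$. Its degree $N$ is the \emph{virtual number of pairs}. If $Z$ is finite, then near $Z$ both zero schemes are local complete intersections of the expected dimension, and $N$ is the length of $Z$. In that case $W=V(-D)$ at every point, so the points of $Z$ are the pairs $(\ell,D)$.

If $s<0$ then $N=0$, because the pushforward from the second Grassmann bundle vanishes for dimension reasons. If $s=0$ then the pushforward to $Y$ is pulled back from a class of dimension $-e$ on $G^{a-1}_{d-e}(C)$, so again $N=0$.

\begin{sit}\label{varying situation}
Assume $\rho+\mu=0$ and $s\ge1$. Take variables $x$, $y=(y_1,\dots,y_a)$ and $z=(z_1,\dots,z_s)$, and put
$$\varphi=\sum_iy_i+\sum_jz_j+x\sum_{i,j}y_iz_j,\qquad \kappa(y_i,z_j)=\frac1{y_i^{-1}+z_j^{-1}+x},$$
where $\kappa(y_i,z_j)$ is expanded as a power series in $z_j$ with coefficients in $\mathbb Z[y_i^{-1},x]$.
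\end{sit}

\begin{prop}\label{pair formula}
In Situation \ref{varying situation} we have
$$N=[x^e\,y^{((s+f)^a)+\delta}\,z^{(n^s)+\delta}]\ \Delta(y)\,\Delta(z)\,\varphi^g\prod_{i,j}\kappa(y_i,z_j).$$
\end{prop}

\begin{proof}
Let $\theta_1,\theta_2$ be the pullbacks of the theta classes of $\Pic^{d-e}(C)$ and $\Pic^d(C)$, and let $u_1,\dots,u_a$ be the Chern roots of $\mathcal W^\vee$. Then
$$c_t(F'-E'/\mathcal W')=\exp(t\theta_2)\prod_i\big(1-t(u_i+x)\big).$$
By \eqref{push}, the second step contributes the determinant attached to this series and the partition $(s^{n-a})$. Passing to the conjugate partition and using \eqref{JT}, we can write it as
$$[z^{((n-a)^s)+\delta}]\ \frac{\Delta(z)\exp(\theta_2\sum z_j)}{\prod_{i,j}\big(1+z_j(u_i+x)\big)}=[z^{(n^s)+\delta}]\ \frac{\Delta(z)\exp(\theta_2\sum z_j)}{\prod_{i,j}(u_i+z_j^{-1}+x)}.$$
In the first step a symmetric polynomial $P(u)$ is sent to
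$$[y^{((s+f)^a)+\delta}]\ \Delta(y)\,P(y_1^{-1},\dots,y_a^{-1})\exp\Big(\theta_1\sum y_i\Big).$$
Indeed, for $P=s_\lambda$ this follows from \eqref{JT} and \eqref{push}, since $y^{-\delta}s_\lambda(y^{-1})$ and $y^{-\lambda-\delta}$ have the same antisymmetrization.

It remains to integrate over $\Pic^{d-e}(C)\times C_e$. Put $A=\sum y_i$ and $A'=\sum z_j$. In a symplectic basis of $H^1$ we have $\theta_1=\sum_l\xi_l\eta_l$ and $\theta_2=\sum_l(\xi_l+\xi_l')(\eta_l+\eta_l')$, where the primed classes come from $C_e$ and $\theta=\sum_l\xi'_l\eta'_l$. The pushforward of $\exp(A\theta_1+A'\theta_2)$ to $C_e$ is therefore
$$\prod_{l=1}^g(A+A'+AA'\xi_l'\eta_l')=\sum_j(A+A')^{g-j}(AA')^j\,\theta^j/j!.$$
By \eqref{poincare}, its integral against the class $x^i$ is the coefficient of $x^e$ in $x^i\varphi^g$.
\end{proof}

\subsection{The game}
A \emph{position} consists of $a$ white and $s$ black stones on the sites of $\mathbb Z$, with no two stones of the same color on the same site. A white stone sharing its site with a black stone is \emph{stacked}. A stacked stone may carry a \emph{mark}. A position is \emph{clean} if no stone is stacked. A \emph{run} is a maximal interval of sites that all carry black stones.

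\begin{defn}\label{settling}
(1) A \emph{sweep} starts from a position without marks, and repeats the following step as long as there is an unmarked stacked stone. Let $[q,q']$ be the run containing the rightmost such stone. Let $p_1<\dots<p_h$ be the sites of the white stones on this run, and $p_{h+1}$ the site of the next white stone to the right (or $\infty$). For each $l\le h$, move the stone at $p_l$ to any site $p_l'$ with
$$p_l\le p_l'<p_{l+1},\qquad p_l'\le q'+1.$$
Mark those of these $h$ stones that are still stacked. If $p_1'=q$ there is a second option for the first stone: leave it unmarked and move the black stone from $q$ to $q-1$.

(2) A \emph{shift} erases all marks and moves every white stone one site to the right.

(3) To \emph{settle} a position without marks, start with debt $0$. Perform a sweep, and add the number of marks to the debt. If the debt is now $0$, stop. Otherwise perform a shift, lower the debt by $1$, and return to the sweep.
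\end{defn}

Note that after a step of a sweep, every unmarked stacked stone lies to the left of $q$, on a run which carries no marks. So a sweep proceeds from right to left and treats each white stone at most once. When settling stops, the position is clean.

\begin{defn}\label{game}
In a clean position, call a black and a white stone a \emph{couple} if the white one is on the site immediately to the right of the black one. A \emph{move} from a clean position is one of the following.
\begin{enumerate}
\item Move a white stone one site to the left, onto an empty site.
\item Move a black stone one site to the right, onto an empty site.
\item Exchange the two stones of a couple.
\item Choose a black and a white stone which do not form a couple. Move the chosen black stone, and all white stones other than the chosen one, one site to the right. This is allowed if no two stones of the same color meet. Then settle the position.
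\end{enumerate}
The first three moves have \emph{cost} $0$. The cost of the fourth is one more than the number of shifts used in settling. Moves that involve different choices are regarded as different.

The \emph{initial position} has black stones on $0,\dots,s-1$ and white stones on $s,\dots,s+a-1$. The \emph{final position} has white stones on $n-a,\dots,n-1$ and black stones on $n,\dots,n+s-1$. A \emph{play} is a sequence of moves from the initial to the final position. Its \emph{length} is the number of moves and its \emph{cost} is the sum of their costs.
\end{defn}

\begin{thm}\label{varying}
In Situation \ref{varying situation}, $N$ is the number of plays of length $g$ and cost $e$.
\end{thm}

\subsection{Proof of the formula}
Let $\cc$ be a position, with white stones at $P_1>\dots>P_a$ and black stones at $Q_1<\dots<Q_s$. Let $\lambda_i$ be the number of $j$ with $Q_j<P_i$, increased by one if the $i$-th white stone is marked. Throughout, $H$ denotes a polynomial in $x,y,z$ which is symmetric in $y$ and symmetric in $z$. For $k\in\mathbb Z$ we define
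$$\langle\cc,H\rangle_k=\Big[x^k\prod_iy_i^{P_i+k-n+a}\prod_jz_j^{n+s-1-Q_j}\Big]\ \Delta(y)\,\Delta(z)\,H\prod_i\prod_{j\le\lambda_i}\kappa(y_i,z_j).$$
This is zero for $k<0$. Since $e-n+a=f$, Proposition \ref{pair formula} says that $N=\langle\cc,\varphi^g\rangle_e$ for the initial position $\cc$.

In the absence of marks the definition still makes sense when two stones of the same color share a site. The value is then zero, because the series is antisymmetric in two variables whose exponents agree.

\begin{lem}\label{sweep}
Let $\cc$ be a position without marks. Then
$$\langle\cc,H\rangle_k=\sum\langle\cc',x^{m}H\rangle_k,$$
where the sum is over all sweeps of $\cc$, with $\cc'$ the resulting position and $m$ its number of marks.
\end{lem}

\begin{proof}
It is enough to prove the corresponding identity for one step of the sweep. We use the notation of Definition \ref{settling}(1). Attach to the $i$-th white stone the function
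$$y^{-(P_i+k-n+a)}\prod_{j\le\lambda_i}\kappa(y,z_j)$$
of a single variable $y$. The bracket is the constant term of the product of these $a$ functions, evaluated at $y_1,\dots,y_a$, with
$$x^{-k}\Delta(y)\Delta(z)H\prod_j z_j^{Q_j+1-n-s}.$$
It is multilinear and alternating in the $a$ functions, where series in $x$ and $z$ may be treated as scalars until their constant term is taken.

For $q\le p\le q'+1$ let $U_p$ be the function of an unmarked white stone at $p$. For $q\le p\le q'$ let $T_p$ be the function of a marked one, and put $v_p=z_j^{-1}$ where $Q_j=p$. The definition of $\kappa$ gives $U_p=(y^{-1}+x+v_p)T_p$, and $y^{-1}T_p=U_{p+1}$. Hence
\begin{equation}\label{telescope}
U_p-U_{p+1}=(x+v_p)T_p.
\end{equation}
For $l=1,\dots,h$ in turn, subtract $U_{p_{l+1}}$ from $U_{p_l}$ whenever $p_{l+1}\le q'+1$. This does not change the bracket. Then expand by \eqref{telescope}. We obtain a sum over the sequences $(p'_l)$ allowed in Definition \ref{settling}(1). In each term the $l$-th function is $(x+v_{p'_l})T_{p'_l}$ if $p'_l\le q'$, and is $U_{q'+1}$ otherwise.

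We claim that in each term $x+v_p$ may be replaced by $x$ for all $p>q$. We do this from right to left, so assume it has been done at the sites larger than $p$, and consider the contribution of $v_pT_p$. Let $Q_j=p$, so that $Q_{j-1}=p-1$. The factor $v_p$ makes the exponents of $z_{j-1}$ and $z_j$ in the monomial above equal. The function $T_p$ and those of the white stones to its right are symmetric in $z_{j-1},z_j$. The functions of the white stones at sites at most $p-2$ involve neither variable. If there is a white stone at $p-1$, its function is
$$(x+v_{p-1})T_{p-1}=U_{p-1}-U_{p+1}-(x+v_p)T_p.$$
The last summand may be dropped by alternation, and the other two are symmetric in $z_{j-1},z_j$. In all cases the antisymmetry of $\Delta(z)$ shows that the contribution vanishes. This proves the claim.

Each function $xT_p$ is that of a marked stone, multiplied by $x$. The only other possibility is $v_qT_q$. It gives the bracket of the position in which the black stone has moved from $q$ to $q-1$ and the white stone at $q$ is unmarked.
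\end{proof}

\begin{lem}\label{one move}
Let $\cc$ be a clean position. Then
$$\langle\cc,\varphi H\rangle_k=\sum\langle\cc',H\rangle_{k-m},$$
where the sum is over all moves from $\cc$ of cost at most $k$, with $\cc'$ the resulting position and $m$ the cost.
\end{lem}

\begin{proof}
We expand $\varphi$ into monomials. If the $i$-th white and the $j$-th black stone form a couple, then $\lambda_i=j$, and we group three monomials by means of
$$(y_i+z_j+xy_iz_j)\,\kappa(y_i,z_j)=y_iz_j.$$
The result is the bracket of the position in which the two stones are exchanged. Distinct couples are disjoint, so no monomial is used twice. This accounts for the moves (3).

A remaining monomial $y_i$ lowers $P_i$ by one, and a remaining monomial $z_j$ raises $Q_j$ by one. The new site carries no stone of the other color, so the numbers $\lambda_1,\dots,\lambda_a$ are those of the new position. If it carries a stone of the same color the term vanishes. This accounts for the moves (1) and (2).

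A remaining monomial $xy_iz_j$ replaces $k$ by $k-1$, and raises $Q_j$ and all $P_{i'}$ with $i'\ne i$ by one. The difference $P_{i'}-Q_{j'}$ changes by $0$ or $1$, except that $P_i-Q_j$ drops by one. Since $P_i-Q_j\ne1$ and $\cc$ is clean, a difference is positive afterwards if and only if it was positive before. So the term is $\langle\cc_1,H\rangle_{k-1}$, where $\cc_1$ is the position in move (4) before settling. It vanishes if two stones of the same color meet.

It remains to settle $\cc_1$. Suppose all stacked stones of a position $\mathbf b$ are marked, and let $\mathbf b^+$ be its shift. The shift preserves every $\lambda_i$, and it preserves the exponents $P_i+k-n+a$ if $k$ is lowered by one. Hence
$$\langle\mathbf b,xH\rangle_k=\langle\mathbf b^+,H\rangle_{k-1}.$$
Apply Lemma \ref{sweep} and this identity alternately. The exponent of $x$ in front of $H$ is then the debt in Definition \ref{settling}(3). The process is finite, since brackets with negative index vanish.
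\end{proof}

\begin{lem}\label{end}
Let $\cc$ be a clean position. Then $\langle\cc,1\rangle_k=1$ if $k=0$ and $\cc$ is the final position, and $\langle\cc,1\rangle_k=0$ otherwise.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of $(i,j)$ with $Q_j<P_i$. If $\Lambda=\emptyset$, the bracket is a coefficient of $\Delta(y)\Delta(z)$ at strictly decreasing exponents. It is $1$ if $k=0$ and both exponent vectors equal $\delta$, which describes the final position. It is $0$ otherwise.

Assume $\Lambda\ne\emptyset$, and put $u_i=y_i^{-1}$ and $v_j=z_j^{-1}$. Up to sign the bracket is the coefficient of $x^ku^\alpha v^\beta$ in
$$\Phi=\frac{\Delta(u)\Delta(v)}{\prod_{(i,j)\in\Lambda}(u_i+v_j+x)},$$
where $\alpha_i=n-1-P_i-k$ and $\beta_j=Q_j-n$. In particular
\begin{equation}\label{too small}
\alpha_i+\beta_j+k=Q_j-P_i-1\le-2\qquad\text{for all }(i,j)\in\Lambda.
\end{equation}

We use the Cauchy--Vandermonde identity \cite{BF}. For $a\ge s$ it says that
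$$\frac{\Delta(u)\Delta(v)}{\prod_{i,j}(u_i+v_j+x)}=\pm\det\Big(\frac1{u_i+v_1+x},\dots,\frac1{u_i+v_s+x},1,u_i,\dots,u_i^{a-s-1}\Big)_{1\le i\le a},$$
and for $a<s$ one exchanges $u$ and $v$. Expand the determinant and multiply by the factors $u_i+v_j+x$ with $(i,j)\notin\Lambda$. This writes $\Phi$ as a sum of terms
$$G\Big/\prod_{(i,j)\in\pi}(u_i+v_j+x),$$
where $G$ is a polynomial in $u,v,x$, and $\pi\subseteq\Lambda$ uses each $i$ and each $j$ at most once.

Let $x^ku^\alpha v^\beta$ be any monomial of such a term. If $\pi=\emptyset$, all its exponents are nonnegative. If $(i,j)\in\pi$, then $\alpha_i+\beta_j+k\ge-1$. Indeed, the factor for $(i,j)$ is homogeneous of degree $-1$ in $u_i,v_j,x$, and the other factors contain only nonnegative powers of these three variables. In both cases \eqref{too small} fails, so the bracket is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{varying}]
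Apply Lemma \ref{one move} $g$ times to $N=\langle\cc,\varphi^g\rangle_e$, where $\cc$ is the initial position. We obtain the sum of $\langle\cc',1\rangle_{e-m}$ over all sequences of $g$ moves of total cost $m\le e$, with $\cc'$ the last position. By Lemma \ref{end}, the plays of cost $e$ contribute $1$ each, and all other sequences contribute $0$.
\end{proof}

\begin{ex}
Let $g=d=6$, $r=e=2$ and $f=1$, so that $a=s=2$ and $n=3$. We list the black sites before the white sites. A play goes from $(0,1\,|\,2,3)$ to $(3,4\,|\,1,2)$ in six moves, each of which must advance a black stone. The first move is forced, and leads to $(0,2\,|\,1,3)$. There are four possibilities for the second:
$$\begin{array}{c|cccc}
\text{position}&(1,2\,|\,0,3)&(0,3\,|\,1,2)&(0,3\,|\,1,4)&(1,2\,|\,3,4)\\ \hline
\text{cost so far}&0&0&1&2\\
\text{completions}&6&6&6&2
\end{array}$$
In the last column, move (4) first produces $(1,2\,|\,2,3)$. The stacked stone at $2$ cannot move, so it is marked and one shift follows. Altogether $N=20$. This agrees with the fact that a general curve of genus $6$ has five plane sextic models, each with four nodes.
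\end{ex}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[BF94]{BF} E. Basor and P. Forrester, \emph{Formulas for the evaluation of Toeplitz determinants with rational generating functions}, Math. Nachr. \textbf{170} (1994).

\bibitem[CDPR12]{CDPR} F. Cools, J. Draisma, S. Payne and E. Robeva, \emph{A tropical proof of the Brill--Noether theorem}, Adv. Math. \textbf{230} (2012).

\bibitem[CHZ21]{CHZ} E. Cotterill, X. He and N. Zhang, \emph{Secant planes of a general curve via degenerations}, Geom. Dedicata \textbf{211} (2021).

\bibitem[CM91]{CM} M. Coppens and G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991).

\bibitem[Cot11]{Cot} E. Cotterill, \emph{Geometry of curves with exceptional secant planes: linear series along the general curve}, Math. Z. \textbf{267} (2011).

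\bibitem[Far08]{Far} G. Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, J. London Math. Soc. (2) \textbf{78} (2008).

\bibitem[Ful98]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GV85]{GV} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985).

\bibitem[GZ92]{GZ} I. Gessel and D. Zeilberger, \emph{Random walk in a Weyl chamber}, Proc. Amer. Math. Soc. \textbf{115} (1992).

\bibitem[JLP81]{JLP} T. J\'ozefiak, A. Lascoux and P. Pragacz, \emph{Classes of determinantal varieties associated with symmetric and skew-symmetric matrices}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981).

\bibitem[Mac58]{Mac} I. G. Macdonald, \emph{Some enumerative formulae for algebraic curves}, Proc. Cambridge Philos. Soc. \textbf{54} (1958).

\bibitem[Wac85]{Wa} M. Wachs, \emph{Flagged Schur functions, Schubert polynomials, and symmetrizing operators}, J. Combin. Theory Ser. A \textbf{40} (1985).

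\end{thebibliography}
\end{document}
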